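\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The Kohn--Luttinger instability]{The Kohn--Luttinger instability
  for general Fermi surfaces in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that the second order pairing interaction of a lattice Fermi
  gas in three dimensions has infinitely many attractive channels. The
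  Fermi surface can be any regular surface of finite type whose Gauss
  curvature is not identically zero, and time reversal is the only
  symmetry required. For repulsive interactions of finite range we
  obtain the exponential size of the resulting binding energies.
\end{abstract}

\maketitle

\section{Introduction}

The weak coupling theory of superconductivity predicts pairing when the
effective interaction between fermions of opposite momenta has a
negative eigenvalue as an operator on the Fermi surface $S$. To second
order in the coupling constant $\lambda$, this operator has the form
\begin{equation}\label{gam}
  \Gamma_S=\lambda\V_S+\lambda^2\K_S\,.
\end{equation}
Here $\V_S$ is the bare interaction, which is non-negative for repulsive
forces, and $\K_S$ describes the exchange of a particle-hole pair. In
the Hubbard model with dispersion $\eps$, the kernel of $\V_S$ equals
$1$ and that of $\K_S$ equals $\chi(k+k')$, where
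\begin{equation}\label{chi}
  \chi(Q)=\int_{\T^3}L\big(\eps(p),\eps(Q-p)\big)\frac{dp}{(2\pi)^3}\,,
  \qquad L(s,t)=\frac{1_{\{st<0\}}}{|s-t|}\,.
\end{equation}

Kohn and Luttinger \cite{KL} discovered in 1965 that $\Gamma_S$ has
negative eigenvalues if $S$ is a sphere, even for purely repulsive
forces. The singularity of $\chi$ at twice the Fermi momentum gives an
attraction of order $\ell^{-4}$ at large odd angular momentum $\ell$,
whereas the eigenvalues of $\V_S$ decay faster than any power. This is
the origin of the widespread expectation that every clean Fermi liquid
with time reversal symmetry has a pairing instability; see
\cite{Sh,MC}. Small $\ell$ were treated in \cite{FL}. For a Fermi circle
the attraction appears at third order \cite{Ch,FKST}, and Fermi curves
with inflection points were studied in \cite{GGV}.

The argument of \cite{KL} relies on rotation invariance, which no
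crystal has. On a lattice the eigenvalues have been computed model by
model, as in \cite{RKS,RFSS}; see also \cite{DRK} for a recent study of
the effect of broken spatial symmetries. The general weak coupling
formula of Raghu, Kivelson and Scalapino for the critical temperature
\cite[Eq.~(10)]{RKS} is stated under the assumption that a negative
eigenvalue exists. To our knowledge, this assumption has not been proved
for general Fermi surfaces. One difficulty is that the singularity of
$\chi$ is of a different type at convex points and at saddle points
\cite{RZK}. Another is that every pair of points of $S$ with parallel
tangent planes can produce a singularity. Several such pairs may have
the same total momentum, and a priori they could cancel or reverse the
attraction.

In this paper we settle the question in three dimensions, for regular
Fermi surfaces of finite type. Theorem~\ref{thm1} states that $\Gamma_S$
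has infinitely many negative eigenvalues for every $\lambda\neq0$,
unless the Gauss curvature of $S$ vanishes identically. This exception
is necessary. The surface may be non-convex and may have any number of
sheets, umklapp processes are included, and the interaction may depend
on momenta, spins and bands.

The proof rests on two facts. First, a wave packet on $S$ with large
wave vector $y$ receives from the nearby particle-hole pairs the
contribution
\begin{equation}\label{symbol}
  -\frac{g^2}{(2\pi)^4\,|\nabla\eps|^2\,|\det H|\,(y\cdot H^{-1}y)^2}\,.
\end{equation}
Here $H$ is the second fundamental form of $S$, $y$ is such that the
denominator is not zero, and $g$ is the interaction between a state and
its time reversed partner. The sign does not depend on the signature of
$H$, because the relevant quadratic form is $H\oplus(-H)$. Second, an
extremal argument yields a point of $S$ at which all competing
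contributions of this order have the same sign.

Theorem~\ref{thm2} turns the negative eigenvalues into bound states of
the Cooper problem, and gives the asymptotics of their energies and of
the critical temperature. Like the result of \cite{KL}, our theorems
concern the second order pairing interaction. We do not prove long range
order for the many-body Hamiltonian.

\section{Main results}

One-particle states are labelled by $\xi=(k,\alpha)\in
X=\T^3\times\{1,\dots,q\}$, where $\T=\R/2\pi\Z$ and $\alpha$ stands for
spin and band indices. The measure $d\xi$ is the product of
$(2\pi)^{-3}dk$ and counting measure. Time reversal acts as
$\bar\xi=(-k,\bar\alpha)$, for some involution $\alpha\mapsto\bar\alpha$.
The dispersion $\eps\in C^\infty(X)$ is real, includes the chemical
potential, and satisfies $\eps(\bar\xi)=\eps(\xi)$. Let
\begin{equation}
  S=\{\xi\in X\,|\,\eps(\xi)=0\}\,,\qquad d\mu=\delta(\eps(\xi))\,d\xi\,.
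\end{equation}

The interaction is given by its antisymmetrized matrix elements
$V(\xi_1,\xi_2;\xi_3,\xi_4)$. We take $V$ to be a smooth function on the
set $k_1+k_2=k_3+k_4$ which is antisymmetric in each pair of arguments
and turns into its complex conjugate when the two pairs are exchanged.
We put $g(\xi)=V(\xi,\bar\xi;\xi,\bar\xi)$ and make the following
assumptions.
\begin{itemize}
\item[(A1)] $\nabla\eps\neq0$ on $S$. If $(k,\alpha)$ and $(k,\beta)$
  both lie in $S$, then $\nabla\eps(k,\alpha)$ is not a negative
  multiple of $\nabla\eps(k,\beta)$.
\item[(A2)] $S$ is of finite type, i.e., no plane has contact of
  infinite order with it. Its Gauss curvature is non-zero somewhere.
\item[(A3)] $g\neq0$ on a dense subset of $S$.
\end{itemize}
The second part of (A1) is automatic if different sheets are disjoint,
or if they coincide because of spin degeneracy.

For an even, rapidly decaying pair potential $v:\Z^3\to\R$, with $\hat
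v(k)=\sum_xv(x)e^{-ik\cdot x}$, one has
\begin{equation}\label{pair}
  V=\hat v(k_1-k_3)\delta_{\alpha_1\alpha_3}\delta_{\alpha_2\alpha_4}
  -\hat v(k_1-k_4)\delta_{\alpha_1\alpha_4}\delta_{\alpha_2\alpha_3}
\end{equation}
and $g(\xi)=\hat v(0)-\hat v(2k)\delta_{\alpha\bar\alpha}$. Hence for
spin $\frac12$, with time reversal exchanging the two spin states, (A3)
holds for every $v\geq0$ other than $0$. For spinless fermions it holds
if $v\geq0$ and $v(x)>0$ for some $x\neq0$, since the zeros of $g$ then
lie in finitely many planes.

Pair wave functions are odd, meaning that $\psi(\bar\xi)=-\psi(\xi)$. On
such functions, the first two orders of the irreducible vertex in the
Cooper channel act with the kernels
\begin{align}
  \V(\xi,\xi')&=\tfrac12V(\xi,\bar\xi;\xi',\bar\xi')\,,\\ \label{defK}
  \K(\xi,\xi')&=\sum_{\alpha_1,\alpha_2}\int_{\T^3}
  a(\xi,\xi',\eta_1,\eta_2)\,L\big(\eps(\eta_1),\eps(\eta_2)\big)
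  \frac{dp_1}{(2\pi)^3}\,.
\end{align}
Here $\eta_i=(p_i,\alpha_i)$ with $p_2=k+k'-p_1$, the function $L$ is
given in \eqref{chi}, and
\begin{equation}
  a(\xi,\xi',\eta_1,\eta_2)=V(\xi,\bar\eta_2;\bar\xi',\eta_1)\,
  V(\bar\xi,\eta_1;\xi',\bar\eta_2)\,.
\end{equation}
For the interaction \eqref{pair}, multiplying out this product gives the
four diagrams of Kohn and Luttinger. Note that
\begin{equation}\label{pos}
  a(\xi,\xi,\eta_1,\eta_2)=|V(\xi,\bar\eta_2;\bar\xi,\eta_1)|^2\geq0\,,
  \qquad a(\xi,\xi,\xi,\xi)=g(\xi)^2\,.
\end{equation}

Both kernels are Hermitian and invariant under
$(\xi,\xi')\mapsto(\bar\xi,\bar\xi')$. By Lemma~\ref{lem1} below they
define compact selfadjoint operators $\V_S$ and $\K_S$ on the space
$\Hh$ of odd functions in $L^2(S,\mu)$. We define $\Gamma_S$ by
\eqref{gam} and write $N(\tau;A)$ for the number of eigenvalues of $A$
below $-\tau$.

\begin{Theorem}\label{thm1}
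  Assume {\rm (A1)--(A3)}. There is a constant $c>0$ such that
  \begin{itemize}
  \item[(i)] $\displaystyle\liminf_{\tau\to0}\tau^{1/2}N(\tau;\K_S)\geq c$,
  \item[(ii)] $\displaystyle\liminf_{\tau\to0}\tau^{1/2}N(\tau;\Gamma_S)
    \geq c|\lambda|$ for every real $\lambda\neq0$.
  \end{itemize}
  In particular, $\Gamma_S$ has infinitely many negative eigenvalues.
\end{Theorem}

For the Hubbard model, i.e., spin $\frac12$ and $v=\delta_0$, we can
identify $\psi\in\Hh$ with the function $k\mapsto\psi(k,\uparrow)$. The
kernels then become $1$ and $\chi(k+k')$. Functions that are even or odd
in $k$ describe singlet or triplet pairs, respectively. The following
statement verifies the assumption made in \cite{RKS}.

\begin{corollary}\label{cor}
  Let $\eps$ be even and real analytic on $\T^3$, with $S\neq\emptyset$
  and $\nabla\eps\neq0$ on $S$. Suppose that there is no connected
  component of $S$ on which the Gauss curvature vanishes identically.
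  Then, for the Hubbard interaction and every $\lambda\neq0$, the
  operator $\Gamma_S$ has infinitely many negative eigenvalues in the
  singlet sector and infinitely many in the triplet sector.
\end{corollary}

\begin{Remark}
  The corollary applies to $\eps(k)=E-\sum_i\cos k_i$ for all $|E|<3$
  with $E\neq\pm1$, including the perfectly nested case $E=0$. Indeed,
  with $c_i=\cos k_i$ the curvature is a non-zero multiple of
  $c_1c_2+c_2c_3+c_3c_1-Ec_1c_2c_3$, and this polynomial does not vanish
  identically on the plane $c_1+c_2+c_3=E$.
\end{Remark}

\begin{Remark}
  The condition on the curvature cannot be dropped. Let $r$ be small,
  and let $\eps$ equal $k_1^2+k_2^2-r^2$ for $k_1^2+k_2^2\leq9r^2$ and
  be positive elsewhere. Then $S$ is a cylinder and all other
  assumptions hold for the Hubbard model. But $\chi(k+k')$ is given by
  the two-dimensional Lindhard function, which is constant almost
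  everywhere on $S\times S$ \cite[Sec.~III.A]{RKS}. Hence
  $\Gamma_S\geq0$ for $\lambda>0$.
\end{Remark}

\begin{Remark}
  The power of $\tau$ in Theorem~\ref{thm1} cannot be improved in
  general. For a sphere the eigenvalues are of order $\ell^{-4}$ and
  their multiplicities are of order $\ell$ \cite{KL}.
\end{Remark}

We now turn to the Cooper problem. The kernels above also define compact
operators $\V$ and $\K$ on the odd functions in $L^2(X)$. Let
\begin{equation}
  H_\lambda=2|\eps|+\lambda\V+\lambda^2\K\,,
\end{equation}
and let $-e_1(\lambda)\leq-e_2(\lambda)\leq\dots$ be its negative
eigenvalues. As in BCS theory \cite{HHSS}, we define the critical
temperature of this pairing interaction by the linear criterion
\begin{equation}
  T_c(\lambda)=\inf\big\{T>0\,\big|\,
  2\eps\coth(\eps/2T)+\lambda\V+\lambda^2\K\geq0\big\}\,.
\end{equation}

\begin{Theorem}\label{thm2}
  Assume {\rm (A1)--(A3)}.
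  \begin{itemize}
  \item[(i)] For every $\lambda\neq0$, the operator $H_\lambda$ has
    infinitely many negative eigenvalues, and $T_c(\lambda)>0$.
  \item[(ii)] Let $V$ be given by \eqref{pair} with $v\geq0$ of finite
    range, and let $P$ be the orthogonal projection onto $\ker\V_S$.
    Then $P\K_SP$ has infinitely many negative eigenvalues
    $\kappa_1\leq\kappa_2\leq\dots$, and for every $j$
    \begin{equation}\label{asy}
      \lim_{\lambda\downarrow0}\lambda^2\ln e_j(\lambda)=\frac1{\kappa_j}\,,
      \qquad
      \lim_{\lambda\downarrow0}\lambda^2\ln T_c(\lambda)=\frac1{\kappa_1}\,.
    \end{equation}
  \end{itemize}
\end{Theorem}

\begin{Remark}
  A repulsion of longer range suppresses more channels at first order.
  By (ii), no repulsion of finite range can change the law
  $\ln T_c\sim-\mathrm{const}\cdot\lambda^{-2}$.
\end{Remark}

\section{Proofs}

Fix a small $\omega>0$ and put $d\mu_s=\delta(\eps-s)\,d\xi$ for
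$|s|\leq\omega$. The flow of $\nabla\eps/|\nabla\eps|^2$, together with
multiplication by the square root of its Jacobian, identifies
$L^2(\mu_s)$ unitarily with $L^2(\mu)$. This identification preserves
odd functions.

\begin{Lemma}\label{lem1}
  The kernel $\K$ defines compact operators, with uniformly bounded
  norms, between any two of the spaces $L^2(X)$ and $L^2(\mu_s)$,
  $|s|\leq\omega$. The defining integrals converge absolutely. The
  operator $\K_{s,t}:L^2(\mu_t)\to L^2(\mu_s)$ is norm continuous in
  $(s,t)$.
\end{Lemma}

The same is obviously true of the smooth kernel $\V$.

Given $\xi_0=(k_0,\alpha_0)\in S$, we call a pair $(\eta_1,\eta_2)$ with
$p_1+p_2=2k_0$ \emph{resonant} if both points lie in $S$ and the tangent
planes there are parallel to the one at $\xi_0$. The pair
$(\xi_0,\xi_0)$ is always resonant. The next lemma controls the others.

\begin{Lemma}\label{lem2}
  There is a point $\xi_0\in S$ with non-zero curvature and
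  $g(\xi_0)\neq0$ which has only finitely many resonant pairs, and such
  that for each of them $S$ is, near $\eta_1$ and near $\eta_2$, a
  translate of $S$ near $\xi_0$.
\end{Lemma}

We fix such a point. In suitable orthonormal coordinates, $S$ is
parametrized near $\xi_0$ by
\begin{equation}
  \xi(u)=(k(u),\alpha_0)\,,\qquad k(u)=k_0+(u,\varphi(u))\,,
  \qquad u\in\R^2\,,
\end{equation}
where $\varphi(0)=0$, $\nabla\varphi(0)=0$, and $H(u)=\varphi''(u)$ is
invertible. Choose a unit vector $y_0\in\R^2$ with $y_0\cdot
H(0)^{-1}y_0\neq0$. For a real function $\vartheta\in C_c^\infty(\R^2)$
supported near $0$, let $G$ be the operator on $L^2(\R^2)$ with kernel
\begin{equation}
  G(u,u')=\vartheta(u)\,\K(\xi(u),\xi(u'))\,\vartheta(u')\,.
\end{equation}
Let $D_R$ be the disc with center $Ry_0$ and radius $\delta R$.

\begin{proposition}\label{prop}
  If the support of $\vartheta$ is sufficiently small, there are a
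  smooth function $b>0$ near this support and constants $C,\delta_0>0$
  such that
  \begin{equation}\label{main}
    \left|R^4(h,Gh)+\int b\,\vartheta^2|h|^2\,du\right|
    \leq C\left(\delta+R^{-1}\right)\|h\|^2
  \end{equation}
  whenever $\delta\leq\delta_0$, $R\geq1$ and $\hat h$ is supported in
  $D_R$.
\end{proposition}

We first deduce the results of Section~2 from these three statements,
and prove the statements afterwards.

\begin{proof}[Proof of Theorem~\ref{thm1}]
  We have $\bar\xi_0\neq\xi_0$, since otherwise
  $\eps(\bar\xi)=\eps(\xi)$ would force $\nabla\eps(\xi_0)=0$. For $h\in
  L^2(\R^2)$, define a function $\phi_h$ on $S$, supported near $\xi_0$,
  by $\phi_h\,d\mu=\vartheta h\,du$. Put
  $\psi_h(\xi)=\phi_h(\xi)-\phi_h(\bar\xi)$. Then $\|\psi_h\|$ is
  comparable to $\|\vartheta h\|$, and
  \begin{equation}\label{split}
    (\psi_h,\K_S\psi_h)=2(h,Gh)-2(h,\tilde Gh)\,,
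  \end{equation}
  where $\tilde G$ is defined like $G$, with $\xi(u')$ replaced by its
  time reversed partner.

  We claim that $\tilde G$ agrees almost everywhere with a smooth
  function. Up to the cutoffs, it is a finite sum of integrals
  \begin{equation}\label{fw}
    \int a\,L\big(\eps(p,\alpha),\eps(p-Q,\beta)\big)\,dp\,,
    \qquad Q=k(u)-k(u')\,,
  \end{equation}
  with $a$ smooth and $Q$ small. We localize in $p$. Near a point where
  at most one of $\eps(\cdot,\alpha)$, $\eps(\cdot,\beta)$ vanishes, the
  integrand is a smooth function times an indicator function that
  depends only on $p$ or only on $p-Q$. Such a piece is smooth in
  $(u,u')$. Near a common zero, the piece of \eqref{fw} equals
  \[
    \int_0^1dt\int a\,
    \delta\big(t\,\eps(p,\alpha)+(1-t)\,\eps(p-Q,\beta)\big)\,dp
  \]
  whenever the zero sets of $\eps(\cdot,\alpha)$ and
  $\eps(\cdot-Q,\beta)$ meet in a set of zero area. This is the case for
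  almost every $Q$. It is then also the case for almost every $(u,u')$,
  because $(u,u')\mapsto Q$ is a submersion for $u\neq u'$. By (A1) the
  argument of the delta function has non-zero gradient in $p$ for all
  $t\in[0,1]$. The last integral is therefore smooth, which proves the
  claim.

  Consequently, if $\hat h$ is supported in $D_R$ and $\delta\leq1/2$,
  both $(h,\tilde Gh)$ and $(\psi_h,\V_S\psi_h)$ are $O(R^{-5})\|h\|^2$.

  Choose $0\leq\vartheta\leq1$ with $2\int\vartheta^4>\int\vartheta^2$.
  Let $\Pi$ be the projection onto functions with Fourier support in
  $D_R$, and let $A=\Pi\vartheta^2\Pi$. For fixed $\delta$ and
  $R\to\infty$,
  \[
    \Tr A=\frac{|D_R|}{4\pi^2}\int\vartheta^2\,,\qquad
    \Tr A^2=\frac{|D_R|}{4\pi^2}\left(\int\vartheta^4+o(1)\right).
  \]
  Since $2t^2-t\leq1_{\{t>1/2\}}$ on $[0,1]$, the spectral subspace
  $E_R$ on which $A>1/2$ has dimension at least $c_1\delta^2R^2$ for
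  large $R$, with $c_1>0$. On $E_R$ we have $\|\vartheta
  h\|^2\geq\|h\|^2/2$.

  Now fix $\delta$ so small that $C\delta\leq\frac14\min b$ in
  \eqref{main}. By \eqref{main} and \eqref{split} there is a $c_2>0$,
  independent of $\lambda$, such that
  \[
    (\psi_h,\K_S\psi_h)<-c_2R^{-4}\|\psi_h\|^2\,,\qquad
    (\psi_h,\Gamma_S\psi_h)<-c_2\lambda^2R^{-4}\|\psi_h\|^2
  \]
  for all $0\neq h\in E_R$ and $R\geq R_0(\lambda)$. Both assertions
  follow from the min-max principle.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
  By analyticity, contact of infinite order with a plane would make a
  component of $S$ flat. Hence (A1)--(A3) hold. In the preceding proof
  we may use the trial functions $\phi_h(k)\pm\phi_h(-k)$, with either
  sign. The diagonal terms are given by $G$. The mixed terms have the
  kernel $\chi(k(u)-k(u'))$, which is of the form \eqref{fw} and hence
  smooth. The rest of the argument is unchanged.
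\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
  We follow the method of \cite{FHNS,HS}, which extracts the divergent
  part of the Birman--Schwinger operator as an operator on $S$. Let
  $\rho_e(s)$ be either $(2|s|+e)^{-1}$ or $\tanh(s/2e)/2s$. In both
  cases $\rho_e(s)\leq1/(2|s|)$ and
  \[
    f(e):=\int_{-\omega}^\omega\rho_e(s)\,ds=\ln(1/e)+O(1)
    \qquad\text{as }e\to0\,.
  \]
  Write $\rho_e$ also for multiplication by $\rho_e(\eps)$, and let
  $B_e=\rho_e^{1/2}(\lambda\V+\lambda^2\K)\rho_e^{1/2}$. With the first
  choice of $\rho_e$ we have $N(e;H_\lambda)=N(1;B_e)$. With the second,
  $e<T_c(\lambda)$ if and only if $N(1;B_e)\geq1$.

  We regard an odd function $\phi$ on the shell $|\eps|<\omega$ as a
  function $s\mapsto\phi(s)\in\Hh$, and set
  \[
    J_e\phi=f(e)^{-1/2}\int_{-\omega}^\omega\rho_e(s)^{1/2}\phi(s)\,ds\,.
  \]
  Outside the shell we let $J_e$ act as zero. Then $J_eJ_e^*=1$, and
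  \begin{equation}\label{conv}
    \lim_{e\to0}\big\|f(e)^{-1}\rho_e^{1/2}\K\rho_e^{1/2}
    -J_e^*\K_SJ_e\big\|=0\,.
  \end{equation}
  Indeed, on the shell the square of this norm is at most
  \[
    f(e)^{-2}\iint\rho_e(s)\rho_e(t)\,\|\K_{s,t}-\K_{0,0}\|^2\,ds\,dt\,.
  \]
  This tends to zero by Lemma~\ref{lem1}, since the probability density
  $\rho_e/f(e)$ concentrates at $0$. The blocks involving the complement
  of the shell are $O(f(e)^{-1/2})$, again by Lemma~\ref{lem1}. The
  analogue of \eqref{conv} holds for $\V$. Theorem~\ref{thm1}(ii) thus
  gives $N(1;B_e)\to\infty$ as $e\to0$, which proves (i).

  In the situation of (ii) we have $\V=W^*W$, with the finite rank
  operator
  \[
    (W\psi)(x,\alpha)=v(x)^{1/2}\int e^{ik\cdot x}\psi(k,\alpha)
    \frac{dk}{(2\pi)^3}\,.
  \]
  Integrating against $\mu_s$ instead defines operators $W_s$ on $\Hh$.
  They are Lipschitz continuous in $s$, and $\V_S=W_0^*W_0$. In
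  particular $1-P$ has finite rank, so $P\K_SP$ has infinitely many
  negative eigenvalues by Theorem~\ref{thm1}(i). As
  $\int_{-\omega}^\omega s^2\rho_e(s)\,ds$ is bounded,
  \begin{equation}\label{W}
    \big\|W\rho_e^{1/2}-f(e)^{1/2}W_0J_e\big\|\leq C\,.
  \end{equation}

  Fix $\beta>0$, put $e=\exp(-\beta/\lambda^2)$ and let
  $\lambda\downarrow0$. We claim that the $j$-th lowest eigenvalue of
  $B_e$ converges to $\beta\kappa_j$. For $\psi\in\ker W_0$,
  \eqref{conv} and \eqref{W} give
  \[
    (J_e^*\psi,B_eJ_e^*\psi)=\beta(\psi,\K_S\psi)+o(1)\|\psi\|^2\,,
  \]
  and the upper bound follows. For the lower bound, \eqref{W} and
  $\V_S\geq c(1-P)$ imply
  \[
    \rho_e^{1/2}\V\rho_e^{1/2}\geq\tfrac c2f(e)J_e^*(1-P)J_e-C\,.
  \]
  By Schwarz's inequality,
  \[
    \K_S\geq P\K_SP-\lambda^{1/2}-C\lambda^{-1/2}(1-P)\,.
  \]
  For small $\lambda$ the terms containing $1-P$ add up to a
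  non-negative operator. Hence $B_e\geq\beta J_e^*P\K_SPJ_e-o(1)$, and
  the claim is proved.

  For small $\lambda$ we conclude that $N(1;B_e)\geq j$ if
  $\beta|\kappa_j|>1$, and that $N(1;B_e)<j$ if $\beta|\kappa_j|<1$.
  This is \eqref{asy}.
\end{proof}

The proof of Proposition~\ref{prop} requires two computations. The first
is the integration across the Fermi surface.

\begin{Lemma}\label{lem3}
  Let $c_1,c_2$ be smooth, real and non-vanishing functions of
  $(\theta,z)$ near $0\in\R^n\times\R$. Let $B$ be smooth and supported
  sufficiently close to $0$. For small $\Delta\neq0$,
  \begin{equation}\label{normal}
    \int B\,L\big(c_1z,c_2(\Delta-z)\big)\,dz
    =A(\theta,\Delta)\ln\frac1{|\Delta|}+A'(\theta,\Delta)\,,
  \end{equation}
  where $A$ and $A'$ are smooth, also at $\Delta=0$, and vanish for
  those $\theta$ for which $B(\theta,\cdot)=0$. If $c_1c_2<0$ then
  $A=0$. If $c_1c_2>0$ then $A(\theta,0)$ is the value of
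  $2B/(|c_1|+|c_2|)$ at $(\theta,0)$.
\end{Lemma}

\begin{proof}
  If $c_1c_2<0$, then $z$ runs between $0$ and $\Delta$. Substituting
  $z=t\Delta$ gives the smooth function
  $\int_0^1B\,\big(|c_1|t+|c_2|(1-t)\big)^{-1}dt$.

  If $c_1c_2>0$, then $z$ runs over the complement of this segment, and
  there $L=1/|D|$ with $D=|c_1|z-|c_2|(\Delta-z)$. Near the origin
  $\partial_zD>0$. Hence $D=(z-t_*\Delta)D_1$ with smooth functions
  $D_1>0$ and $t_*(\theta,\Delta)\in(0,1)$. At $z=\Delta=0$ we have
  $D_1=|c_1|+|c_2|$ and $t_*=|c_2|/D_1$.

  Let $F(r)$ be the value of $B/D_1$ at $z=t_*\Delta+r$. It is supported
  in $|r|<1$. Put $F_1(r)=\int_0^r(F(s)-F(0))\,ds/s$. For either sign of
  $\Delta$, the integral equals
  \[
    -F(0)\ln\big(t_*(1-t_*)\Delta^2\big)+F_1(1)+F_1(-1)
    -F_1\big((1-t_*)\Delta\big)-F_1(-t_*\Delta)\,.
  \]
  This is \eqref{normal} with $A=2F(0)$.
\end{proof}

The second computation determines the sign of the interaction.

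\begin{Lemma}\label{lem4}
  Let $\Psi(m,\xx)$ be smooth and real near $0\in\R^2\times\R^4$, with
  \[
    \Psi(m,\xx)=\tfrac12\,\xx\cdot M(m)\xx+O(|\xx|^3)\,,
  \]
  where $M(m)$ has two positive and two negative eigenvalues. Let $c>0$,
  and let $A$ be smooth and supported sufficiently close to $0$. If
  $|\zeta|\geq1$ and $|\zeta\cdot M(0)^{-1}\zeta|\geq c|\zeta|^2$, then
  \begin{equation}\label{ft}
    \int e^{-i\zeta\cdot\xx}A\ln\frac1{|\Psi|}\,d\xx
    =-\frac{16\pi^2A(m,0)}{|\det M(m)|^{1/2}\,(\zeta\cdot M(m)^{-1}\zeta)^2}
    +I(m,\zeta)+O(|\zeta|^{-8})\,.
  \end{equation}
  Here $I$ has compact support in $m$, and $I$ and all its derivatives
  in $m$ are $O(|\zeta|^{-5})$.
\end{Lemma}

\begin{proof}
  Let $\beta(t)$ be smooth and even, equal to $0$ near $0$ and to $1$
  for $|t|\geq1$. The function $\int\beta(t)e^{it\Delta}dt/(2|t|)$
  differs from $\ln(1/|\Delta|)$ by a smooth function. Its truncations
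  to $|t|\leq T$ are bounded by $C(1+|\ln|\Delta||)$, and $\ln|\Psi|$ is
  locally integrable in $\xx$. Up to a rapidly decreasing term, the left
  side of \eqref{ft} therefore equals
  \[
    \int\frac{\beta(t)}{2|t|}J(t)\,dt\,,\qquad
    J(t)=\int A\,e^{i(t\Psi-\zeta\cdot\xx)}\,d\xx\,.
  \]

  Write $\zeta=\varrho\nu$ with $|\nu|=1$, and put $s=\varrho/t$. For
  small $s$, the function $\Psi-s\nu\cdot\xx$ has a unique critical
  point near $0$. Its critical value has the form $-s\,\phi(s)$, where
  $\phi$ is smooth in $(s,m,\nu)$ and
  \[
    \phi(0)=0\,,\qquad\phi'(0)=\tfrac12\,\nu\cdot M(m)^{-1}\nu\,.
  \]
  Choose $s_0\leq1$ such that $\phi'$ is bounded away from zero for
  $|s|\leq s_0$, small $m$ and all admissible $\nu$. We require that
  $|\nabla_\xx\Psi|\leq s_0/4$ on the support of $A$.

  Let $\gamma\in C_c^\infty(-s_0,s_0)$ equal $1$ for $|s|\leq s_0/2$.
  Where $\gamma(s)\neq1$ we have $|t|\leq2\varrho/s_0$, and the gradient
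  of the phase in $J$ has length at least $\varrho/2$. This part of the
  integral decreases rapidly in $\varrho$.

  On the support of $\gamma$ we have $|t|\geq\varrho$ and $\beta(t)=1$.
  The method of stationary phase with parameters
  \cite[Theorem~7.7.6]{Ho} yields
  \[
    J(t)=e^{-i\varrho\phi(s)}\sum_{j=0}^5t^{-2-j}A_j(s)+O(|t|^{-8})\,,
    \qquad A_0(0)=\frac{4\pi^2A(m,0)}{|\det M(m)|^{1/2}}\,.
  \]
  The $A_j$ are smooth in $(s,m,\nu)$ and have compact support in $m$.
  Because the signature of $M$ is zero, no phase factor appears and the
  same formula holds for both signs of $t$. Using $dt/|t|=ds/|s|$, we
  arrive at
  \begin{equation}\label{sum}
    \frac12\sum_{j=0}^5\varrho^{-2-j}\int|s|\,s^j\gamma(s)A_j(s)\,
    e^{-i\varrho\phi(s)}\,ds+O(\varrho^{-8})\,.
  \end{equation}

  Take $\sigma=\phi(s)$ as a new variable. The quotient $|s|/|\sigma|$
  is smooth, and the phase no longer depends on $m$. For $F\in
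  C_c^\infty(\R)$, integration by parts on the two half-lines gives
  \[
    \int|\sigma|F(\sigma)e^{-i\varrho\sigma}\,d\sigma
    =-2F(0)\varrho^{-2}+O(\varrho^{-3})\,.
  \]
  The sum in \eqref{sum} thus equals $-A_0(0)\varrho^{-4}\phi'(0)^{-2}$,
  plus a term which is $O(\varrho^{-5})$ together with its derivatives
  in $m$. This proves \eqref{ft}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
  Choose $\delta_0\leq1/4$ such that $y\cdot H(0)^{-1}y\neq0$ for
  $|y-y_0|\leq\delta_0$. For $y,y'\in D_R$ we shall evaluate
  \[
    \hat G(y,y')=\iint e^{-iy\cdot u+iy'\cdot u'}G(u,u')\,du\,du'\,.
  \]
  By \eqref{defK} this is a sum, over $\alpha_1$ and $\alpha_2$, of
  integrals over $(u,u',p_1)$. We first consider the contribution of a
  small neighborhood of a point $(0,0,p_1^0)$, with a smooth
  non-negative cutoff in $p_1$ inserted. Let $(\eta_1^0,\eta_2^0)$ be
  the corresponding pair, so that $p_1^0+p_2^0=2k_0$.

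  \emph{Non-resonant pairs.} Put $s_i=\eps(\eta_i)$ and $Q=k(u)+k(u')$.
  At the base point,
  \[
    ds_1=\nabla\eps(\eta_1^0)\cdot dp_1\,,\qquad
    ds_2=\nabla\eps(\eta_2^0)\cdot(dQ-dp_1)\,,
  \]
  and the range of $dQ$ is the tangent plane at $\xi_0$. If $s_i$
  vanishes at the base point, then $ds_i\neq0$ by (A1). If both vanish,
  the two differentials are linearly dependent only for a resonant pair.
  Hence those $s_i$ that vanish can be taken as part of a local
  coordinate system.

  The vector $y_0\cdot(\nabla_u-\nabla_{u'})$ annihilates $s_1$ and
  $s_2$ at the base point. Extend it to a vector field $Y$ which is
  constant in the new coordinates. If both $s_i$ vanish at the base
  point, then $L(s_1,s_2)$ is integrable and constant along $Y$.
  Otherwise it is a smooth function times an indicator function that is
  constant along $Y$. At the base point,
  \[
    Y(y\cdot u-y'\cdot u')=y_0\cdot(y+y')\geq\tfrac32R\,.
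  \]
  The left side is therefore at least $R$ on a neighborhood which does
  not depend on $R$, $y$ or $y'$. Repeated integration by parts along
  $Y$ shows that the contribution to $\hat G$ is $O(R^{-8})$.

  \emph{Resonant pairs.} By Lemma~\ref{lem2} we can write
  \[
    p_i=p_i^0+\big(u_i,\varphi(u_i)+z_i\big)\,,\qquad
    \eps(\eta_i)=c_iz_i\,,\qquad i=1,2\,,
  \]
  with the same function $\varphi$ as at $\xi_0$, and with smooth,
  non-vanishing $c_i$. Conservation of momentum means that
  \[
    u=m+x\,,\quad u'=m-x\,,\quad u_1=m+w\,,\quad u_2=m-w
  \]
  for some $m,x,w\in\R^2$, and that $z_1+z_2$ equals
  \begin{equation}
    \Psi=\varphi(m+x)+\varphi(m-x)-\varphi(m+w)-\varphi(m-w)\,.
  \end{equation}
  Moreover, $du\,du'\,dp_1=4\,dm\,dx\,dw\,dz_1$.

  We integrate over $z_1$ using Lemma~\ref{lem3}, with $\theta=(m,x,w)$
  and $\Delta=\Psi$. The smooth term in \eqref{normal} contributes
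  $O(R^{-8})$. What remains is
  \begin{equation}\label{res}
    4\int e^{-i(y-y')\cdot m}e^{-i(y+y')\cdot x}A(m,x,w)
    \ln\frac1{|\Psi|}\,dx\,dw\,dm
  \end{equation}
  with $A$ smooth and of small support. At $x=w=0$ we have $\xi=\xi'$
  and $\Psi=0$. Lemma~\ref{lem3} and \eqref{pos} thus show that
  \[
    A(m,0,0)=\vartheta(m)^2a_0(m)\qquad\text{with }a_0\geq0\text{ smooth}.
  \]
  For the pair $(\xi_0,\xi_0)$, if the cutoff in $p_1$ equals $1$ near
  $k_0$, then
  \[
    a_0(m)=\frac{g(\xi(m))^2}{(2\pi)^3|c_1|}>0\qquad\text{for small }m\,.
  \]

  As a function of $\xx=(x,w)$, $\Psi$ satisfies the hypothesis of
  Lemma~\ref{lem4} with $M=2H\oplus(-2H)$, whatever the signature of
  $H$. We apply the lemma with $\zeta=(2\tilde y,0)$, where $\tilde
  y=(y+y')/2\in D_R$. Three integrations by parts in $m$ take care of
  the term $I$. Since $|y-y'|\leq R$, we find that \eqref{res} equals
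  \begin{equation}\label{res2}
    -4\pi^2\int\frac{e^{-i(y-y')\cdot m}\,\vartheta(m)^2a_0(m)}
    {|\det H(m)|\,(\tilde y\cdot H(m)^{-1}\tilde y)^2}\,dm
    +O\left(\frac{R^{-5}}{(1+|y-y'|)^3}\right).
  \end{equation}

  \emph{Summation.} By compactness, finitely many of the neighborhoods
  above cover all $(p_1,\alpha_1,\alpha_2)$. Choose a subordinate
  partition of unity in which the cutoff belonging to a resonant pair
  equals $1$ near that pair. Then choose the support of $\vartheta$
  small enough for all of these neighborhoods. Define
  \[
    b(m)=\frac{4\pi^2\sum a_0(m)}
    {|\det H(m)|\,(y_0\cdot H(m)^{-1}y_0)^2}>0\,,
  \]
  where the sum runs over the resonant pairs. Replacing $\tilde y$ by
  $Ry_0$ changes the amplitude in \eqref{res2} by $O(\delta R^{-4})$ in
  the $C^3$ norm. Therefore
  \[
    \left|R^4\hat G(y,y')+\int e^{-i(y-y')\cdot m}\,b\,\vartheta^2\,dm\right|
    \leq\frac{C(\delta+R^{-1})}{(1+|y-y'|)^3}\,,
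  \]
  with $C$ independent of $\delta$ and $R$. The right side is integrable
  in $y-y'\in\R^2$, and Schur's test gives \eqref{main}.
\end{proof}

It remains to establish Lemmas~\ref{lem1} and~\ref{lem2}.

\begin{proof}[Proof of Lemma~\ref{lem1}]
  We use a Fourier restriction estimate, as was done for weakly coupled
  operators with degenerate kinetic energy in \cite{CM}. As $S$ is of
  finite type, $|\hat\mu_s(x)|\leq C(1+|x|)^{-\gamma}$ for some
  $\gamma>0$ \cite[Ch.~VIII, \S3.2]{St}. This bound depends only on
  finitely many derivatives of the surface, so it is uniform in
  $|s|\leq\omega$ if $\omega$ is small.

  Convolution on $\Z^3$ with the part of $\hat\mu_s$ where $|x|\sim2^j$
  has norm $O(2^{-\gamma j})$ from $\ell^1$ to $\ell^\infty$, and norm
  $O(2^{3j})$ on $\ell^2$. We interpolate close to the first bound and
  sum over $j$. It follows that, for some $2<r<\infty$, the operator
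  \[
    (E\psi)(x)=\int e^{ik\cdot x}\psi(\xi)\,d\mu_s(\xi)
  \]
  is bounded from $L^2(\mu_s)$ to $\ell^r(\Z^3)$, uniformly in $s$. By
  Parseval's identity the same is true with $d\xi$ in place of $d\mu_s$.

  Using a continuous dyadic partition of unity in $|s-t|$, write
  $L=\sum_{j\geq0}L_j$, where $L_j(s,t)$ is supported in
  $|s-t|\sim2^{-j}$. Let $\K=\sum_j\K_j$ be the corresponding
  decomposition. Each $\K_j$ is continuous on $X\times X$, by dominated
  convergence.

  On the support of $L$ we have $|s|,|t|\leq|s-t|$. Hence
  \[
    |\K_j(\xi,\xi')|\leq C2^j(I_j*I_j)(k+k')\,,
  \]
  even if $a$ is replaced by $|a|$. Here $I_j$ is the indicator function
  of the set where $\min_\alpha|\eps(k,\alpha)|\leq C2^{-j}$, which has
  measure $O(2^{-j})$ by (A1). We expand $I_j*I_j$ in a Fourier series
  and apply the inequalities of H\"older and Hausdorff--Young. This
  gives
  \begin{align*}
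    |(\psi,\K_j\psi')|
    &\leq C2^j\,\|\hat I_j\|_{2r/(r-2)}^2\,
    \big\|E|\psi|\big\|_r\,\big\|E|\psi'|\big\|_r\\
    &\leq C2^j\,\|I_j\|_{2r/(r+2)}^2\,\|\psi\|\,\|\psi'\|
    \leq C2^{-2j/r}\|\psi\|\,\|\psi'\|\,.
  \end{align*}
  Thus $\sum_j\K_j$ converges in norm, uniformly in the choice of the
  two spaces. Each term is compact and norm continuous in $(s,t)$, and
  so is the sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem2}]
  Consider the Gauss map from $S$ to the projective plane. By (A2) its
  image has interior points, so by Sard's theorem it contains a regular
  value. Since $S$ is compact, there is an open disc $U$ whose preimage
  consists of finitely many sheets
  \[
    U\ni n\mapsto\xi_i(n)=(k_i(n),\alpha_i)\,,\qquad i=1,\dots,N\,,
  \]
  with $N\geq1$. The curvature is non-zero on all of them. After
  replacing $U$ by a smaller disc finitely many times, we may assume the
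  following.
  \begin{itemize}
  \item[(a)] $g(\xi_i(n))\neq0$ for all $i$ and all $n\in U$.
  \item[(b)] Each relation $k_i(n)+k_j(n)=2k_l(n)$ in $\T^3$ holds
    either for all $n\in U$ or for none.
  \item[(c)] There is an index $l$ such that
    $\|dk_i(n)\|\leq\|dk_l(n)\|$ for all $i$ and all $n\in U$, where
    $\|\cdot\|$ is the Hilbert--Schmidt norm.
  \end{itemize}
  For (a) we use (A3). For (b), a relation which fails somewhere fails
  on an open set. For (c), the sets on which a given index is maximal
  are closed and cover $U$, so one of them has interior points.

  Let $\xi_0=\xi_l(n_0)$, with $l$ as in (c) and any $n_0\in U$. A
  resonant pair has the form $(\xi_i(n_0),\xi_j(n_0))$, so there are
  finitely many. By (b) it satisfies $k_i+k_j=2k_l$ throughout $U$, and
  hence $dk_i+dk_j=2\,dk_l$. The parallelogram identity and (c) give
  \[
    \|dk_i-dk_j\|^2=2\|dk_i\|^2+2\|dk_j\|^2-4\|dk_l\|^2\leq0\,.
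  \]
  Thus $dk_i=dk_j=dk_l$ on $U$. The differences $k_i-k_l$ and $k_j-k_l$
  are constant, which is the assertion.
\end{proof}

\end{document}
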